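\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\Spec{{\rm Spec}\,}
\def\Proj{{\rm Proj}\,}
\def\Cone{{\rm Cone}}

\title[Degenerations of the plane with an irrational singularity]
{Normal degenerations of the projective plane \\ with an irrational singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider normal degenerations of the projective plane having an irrational singularity. We determine all star-shaped resolution graphs of such singularities in terms of Markov triples, which covers the degenerations with a torus action. We show that, in general, the graph can have any number of nodes.
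\end{abstract}

\maketitle

\section{Introduction}

We study the normal degenerations of the projective plane that have an irrational singularity; the ground field is $\CC$. A \emph{degeneration of the plane} is the special fiber of a flat projective family over a smooth pointed curve whose other fibers are isomorphic to $\PP_2$. The problem of describing the normal ones goes back to B\u{a}descu~\cite{Ba}, who showed that they have at most one irrational singularity.

The case of rational singularities is settled. It is governed by the \emph{Markov triples}, the solutions $a=(a_0,a_1,a_2) \in \ZZ_{>0}^3$ of
\[
a_0^2+a_1^2+a_2^2 \ = \ 3a_0a_1a_2 .
\]
By Manetti~\cite{Ma} and Hacking and Prokhorov~\cite{HaPro}, the log terminal degenerations are the partial $\QQ$-Gorenstein smoothings of the planes $\PP(a_0^2,a_1^2,a_2^2)$. Those with a torus action are made explicit in~\cite{HaKiWr}, and~\cite{HaKi} extends this to all integral degrees. Canedo and Urz\'ua~\cite{CaUr} showed that there are exactly six further degenerations with only rational singularities. Their result rests on Wahl's conjecture, recently proved in~\cite{BPSS,PaSh}, which makes all these singularities weighted homogeneous. In the irrational case, the Gorenstein and the log canonical degenerations are known to be elliptic cones~\cite{Ba,Ha}; beyond that, we are not aware of a classification result.

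The minimal resolution of the irrational singularity has exactly one exceptional curve $\sigma$ of positive genus. By a \emph{node} of the resolution graph we mean an exceptional curve other than $\sigma$ that meets at least three further exceptional curves. The graph is \emph{star-shaped} if it has no node. This holds if the singularity is weighted homogeneous, and in particular if the surface admits a non-trivial torus action.

Our first result lists the star-shaped graphs. A \emph{Markov datum} $(a;e)$ consists of a Markov triple $a$ and an integer $e>0$ such that for each $i=0,1,2$ we have
\[
a_i \mid e
\qquad \text{or} \qquad
e \equiv a_j^2 \bmod a_i^2 \ \text{ for some } j \ne i .
\]
Let $I$ be the set of indices with $a_i \nmid e$. For $i \in I$, take $j$ as above, let $k$ be the third index and define $0<q_i<a_i^2$ by $q_ia_k^2 \equiv a_j^2 \bmod a_i^2$. Set
\[
d := \frac{e}{a_0a_1a_2},
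\qquad
2g-2 := d(d-3)-\sum_{i \in I}\Bigl(1-\frac{1}{a_i^2}\Bigr),
\qquad
b := d^2+\sum_{i \in I}\Bigl(1-\frac{q_i}{a_i^2}\Bigr).
\]
Then $g$ and $b$ are integers. Let $\Gamma(a;e)$ be the star-shaped graph with a central curve of genus $g$ and self intersection $-b$ and, for each $i \in I$, an arm given by the Hirzebruch-Jung continued fraction of $a_i^2/(a_i^2-q_i)$.

\begin{theorem}
\label{thm:star}
Let $X$ be a normal degeneration of the plane with an irrational singularity whose resolution graph is star-shaped. Then this graph equals $\Gamma(a;e)$ for a Markov datum with $g \ge 1$. Conversely, every such $\Gamma(a;e)$ occurs on a $\CC^*$-surface, namely on the cone over a curve in a partial smoothing of $\PP(a_0^2,a_1^2,a_2^2)$.
\end{theorem}

The proof is given in Section~\ref{sec:star}. It combines a specialization to cones, in the spirit of Pinkham~\cite{Pi}, with results of Evans and Smith~\cite{EvSm} and Harbourne~\cite{Har}. In contrast to the rational case, we obtain a finiteness statement.

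\begin{corollary}
\label{cor:finite}
For each $g \ge 1$, only finitely many star-shaped graphs of genus~$g$ occur on normal degenerations of the plane. For $g \le 8$, these are the following:
\[
\begin{array}{c|c|c|c|c}
g & a & e & \sigma^2 & \text{arms} \\ \hline
1 & (1,1,1) & 3 & -9 & \text{none} \\
3 & (1,1,1) & 4 & -16 & \text{none} \\
4 & (1,1,2) & 9 & -21 & [2,2,2] \\
6 & (1,1,1) & 5 & -25 & \text{none} \\
7 & (1,2,5) & 54 & -30 & [2,2,2,2,2,5]
\end{array}
\]
\end{corollary}

In view of the rational case, one might expect that the graph is always star-shaped, or at least of bounded complexity. Our second result shows that neither holds.

\begin{theorem}
\label{thm:nodes}
Let $r \ge 1$, take integers $n_1 \ge 3$ and $n_2,\ldots,n_r \ge 2$ and set $N := n_1 \cdots n_r$. Then there is a normal degeneration of the plane with exactly one singular point such that $\sigma$ has genus $(N-1)(N-2)/2$ and the resolution graph has exactly $r$ nodes. The nodes lie in a common fiber of the ruling of the minimal resolution, where they have the multiplicities
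\[
n_r, \quad n_rn_{r-1}, \quad \ldots, \quad n_r \cdots n_1 .
\]
\end{theorem}

The families are constructed explicitly in Section~\ref{sec:nodes}. We start with a tower of weighted complete intersections of the kind used by Mori~\cite{Mo}, alter its last step and run the defining recursion backwards. All terms turn out to be polynomials, much as in the Laurent phenomenon~\cite{FoZe}. For $r=1$, the resulting equation is modelled on that of Tono's unicuspidal curves~\cite{To}.

We do not solve B\u{a}descu's problem completely: we have no list of all graphs with nodes, and Theorem~\ref{thm:star} classifies graphs rather than analytic types.

\tableofcontents

\section{Background on normal degenerations}

For a normal degeneration $X$ of the plane, we denote by $\pi \colon Y \to X$ the minimal resolution and by $E \subseteq Y$ its exceptional locus. We set $H := -K_X/3$ and use the same letter for pullbacks of $H$. The following is essentially due to B\u{a}descu~\cite{Ba} and Manetti~\cite{Ma}; we include the short argument.

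\begin{proposition}
\label{prop:basic}
Let $X$ be a normal degeneration of the plane. Then the total space is $\QQ$-Gorenstein, $H$ is ample with $H^2=1$, we have $h^1(\OO_X)=h^2(\OO_X)=0$ and $b_2(X)=1$. If $X$ has an irrational singularity, then the following holds.
\begin{enumerate}
\item There is a ruling $\varphi \colon Y \to C$ over a smooth curve of genus $g \ge 1$. The set $E$ consists of a section $\sigma$ and, in each fiber, all components but one.
\item The point $v := \pi(\sigma)$ is the only irrational singularity of $X$. At all other singular points, the smoothing has Milnor number zero.
\end{enumerate}
\end{proposition}

\begin{proof}
All fibers of the family are irreducible and the generic one has Picard number one. Thus, locally over the base, the anticanonical divisor is $\QQ$-linearly equivalent to a positive multiple of a relatively ample Cartier divisor. This gives the claims on the total space and on $H$. Serre duality and $\chi(\OO_X)=1$ yield the vanishing. The Milnor fibers $M_x$ satisfy $b_1(M_x)=0$ by~\cite{GrSt}. With rational coefficients, we therefore have an exact sequence
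\[
0 \to H^2(X) \to H^2(\PP_2) \to \bigoplus\nolimits_x H^2(M_x) \to H^3(X) \to 0 .
\]
It shows $b_2(X)=1$ and $\sum b_2(M_x)=b_3(X)$.

Now assume that $X$ has an irrational singularity. Write $K_Y+\Delta=-3H$ with $\Delta \ge 0$ exceptional. Then $-K_Y$ is big, and the Leray spectral sequence shows that $g:=h^1(\OO_Y)$ is the sum of the geometric genera of the singularities. So we have a ruling $\varphi$ as claimed. Curves in a fiber contract to rational singularities, hence $E$ has a horizontal component $\sigma$. Any such component has positive genus, so its coefficient $c$ in $\Delta$ satisfies
\[
0 \ \le \ (K_Y+\sigma)\cdot\sigma \ = \ (1-c)\sigma^2-(\Delta-c\sigma)\cdot\sigma ,
\]
which forces $c \ge 1$. As $\Delta$ has degree less than two on a fiber, $\sigma$ is unique and a section. By $b_2(X)=1$, the number of components of $E$ is $b_2(Y)-1$. This gives~(i). Finally, $b_3(X)=b_3(Y)=2g$, and $H^2(M_v)$ maps onto the second cohomology of the link of $v$, which is of dimension $2g$. This gives~(ii).
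\end{proof}

\begin{remark}
\label{rem:fibers}
A reducible fiber of $\varphi$ contains exactly one $(-1)$-curve $F$, namely its component outside $E$. So it arises from a smooth fiber by blowing up a point not on $\sigma$ and then, repeatedly, a point of the latest exceptional curve. We call a blowing up \emph{satellite} if its center lies on two components of the fiber and \emph{free} otherwise. The second blowing up is satellite; in particular, $F$ has multiplicity at least two. By induction, removing $F$ from the fiber leaves a tree attached to $\sigma$ and a possibly empty chain. The chain is empty if and only if the last blowing up is free. The nodes are those curves that are created by a satellite blowing up, are next blown up freely, and are not adjacent to $F$.
\end{remark}

A \emph{Wahl singularity} is a cyclic quotient singularity of type $\frac{1}{p^2}(1,pq-1)$ with coprime $p,q$. Recall that the entries of a Markov triple are pairwise coprime and not divisible by three; see for instance~\cite{HaKi}. The toric fixed point $z(i)$ of $\PP(a_0^2,a_1^2,a_2^2)$ is a Wahl singularity with $p=a_i$ and $q \equiv \pm 3a_ja_k^{-1} \bmod a_i$.

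\begin{proposition}
\label{prop:wahl}
Let $X$ be a normal degeneration of the plane with an irrational singularity $v$. Then there is a Markov triple $a$ such that the other singularities of~$X$ are isomorphic to the $z(i) \in \PP(a_0^2,a_1^2,a_2^2)$, where $i$ runs through a set $I$ of indices with $a_i>1$. In particular, $X$ has at most four singular points. If $I \ne \emptyset$, then we can achieve that the largest entry of $a$ has its index in $I$.
\end{proposition}

\begin{proof}
By Remark~\ref{rem:fibers}, the points in question are cyclic quotient singularities. They have a $\QQ$-Gorenstein smoothing of Milnor number zero and thus are Wahl singularities~\cite{KoSB,Ma}. Their vanishing cycles are pairwise disjoint Lagrangian $(p_i,q_i)$-pinwheels in a nearby fiber $\PP_2$. By~\cite[Thm.~1.2]{EvSm}, there are at most three such pinwheels, the $p_i$ belong to a common Markov triple, and $q_i \equiv \pm 3p_jp_k^{-1} \bmod p_i$ holds with the other two entries $p_j,p_k$ of that triple. This is the first claim.

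Choose $a$ with minimal sum. Suppose that $I \ne \emptyset$ and the largest entry $a_k$ has $k \notin I$. Replace it with the smaller number $a_k'=(a_i^2+a_j^2)/a_k$. Because of $(a_ka_k')^2 \equiv a_j^4 \bmod a_i^2$, this keeps the type of $z(i)$, and likewise that of $z(j)$. This contradicts minimality.
\end{proof}

\begin{lemma}
\label{lem:trans}
Let $S$ be a normal degeneration of the plane and $X$ the special fiber of a flat projective family over a smooth curve whose other fibers are isomorphic to~$S$. Then $X$ is a degeneration of the plane.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:basic}, the Picard group of $S$ is finitely generated of rank one. So both families carry relatively very ample bundles without higher cohomology that restrict to the same multiple of $-K_S$. In the corresponding Hilbert scheme, the closure of the orbit of the Veronese surface contains the orbit of $S$ and hence contains $X$.
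\end{proof}

\begin{construction}
\label{constr:cone}
See~\cite{Pi}. Let $L$ be a $\QQ$-divisor of positive degree on a smooth projective curve $C$, with non-zero fractional parts $q_i/m_i$ in lowest terms. Set
\[
A(C,L) := \bigoplus_{j \ge 0} H^0(C,\lfloor jL \rfloor),
\qquad
\Cone(C,L) := \Proj A(C,L)[w],
\]
where $\deg w=1$. This is a normal $\CC^*$-surface. The graph of its vertex is star-shaped, with center $C$ of self intersection $-\deg \lceil L \rceil$ and arms $m_i/(m_i-q_i)$. The other singularities are of the types $\frac{1}{m_i}(1,q_i)$.

We call a smooth projective curve $C$ in a normal surface $S$ \emph{quasismooth} if at each singular point of $S$ on $C$, the pair is the quotient of $(\CC^2,V(T_2))$ by an action of type $\frac{1}{m}(1,q)$. Then we have a $\QQ$-divisor $C|_C$ of degree $C^2$ and with fractional parts $q/m$ such that, compatibly with products and for all $j \in \ZZ$,
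\[
\OO_S(jC)/\OO_S((j-1)C) \ \cong \ \OO_C(\lfloor jC|_C \rfloor).
\]
Adjunction reads $(K_S+C)\cdot C=2g(C)-2+\sum(1-1/m)$.
\end{construction}

\section{Proof of Theorem~\ref{thm:star}}
\label{sec:star}

We first reduce to cones. Then we determine which cones can be obtained from curves on the partial smoothings of $\PP(a_0^2,a_1^2,a_2^2)$.

\begin{proposition}
\label{prop:tocone}
Let $X$ be a normal degeneration of the plane whose irrational singularity has a star-shaped graph with arms $m_i/(m_i-q_i)$. Then there is a $\QQ$-divisor $L$ on $C$ such that $\Cone(C,L)$ is a degeneration of the plane and its vertex has the same graph. Moreover, there is a rational number $d \ge 3$ with
\[
\deg L \ = \ d^2,
\qquad
d(d-3) \ = \ 2g-2+\sum\Bigl(1-\frac{1}{m_i}\Bigr).
\]
\end{proposition}

\begin{proof}
Contract all components of $E$ except $\sigma$. This gives a projective surface $X'$ of Picard number two with quotient singularities. The map $\varphi \colon X' \to C$ has irreducible fibers and $\sigma \subseteq X'$ is quasismooth. Set $L := -\sigma|_\sigma$. Then the vertex of $\Cone(C,L)$ has the given graph.

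Let $\Phi$ be the class of a general fiber and define $d$ by $H \cdot \Phi=1/d$. From $H \cdot \sigma=0$ and $H^2=1$, we infer $H \equiv \sigma/d+d\Phi$ and $\deg L=-\sigma^2=d^2$. Intersecting with $\Phi$ shows
\[
K_{X'}+\sigma \ \equiv \ -3H+(3/d-1)\sigma .
\]
Now adjunction gives the second formula and hence $d \ge 3$. For $j \ge 1$, we obtain
\[
\deg \lfloor jL \rfloor \ \ge \ d^2-\sum (1-1/m_i) \ > \ 2g-2 ,
\]
and thus $H^1(C,\lfloor jL \rfloor)=0$.

Choose a Cartier divisor $G$ on $X$ that is a positive multiple of $H$ and an integer $c>0$ such that, on $X'$, the class of $G-c\sigma$ is a pullback from $C$. Filter $R_n := H^0(X,nG)$ by the order of vanishing along $\sigma$, which is at most $nc$. Trivializing $G$ at $v$, we obtain an embedding of graded rings
\[
\operatorname{gr} R \ \subseteq \ \bigoplus_{n \ge 0} \ \bigoplus_{j=0}^{nc} H^0(C,\lfloor jL \rfloor).
\]
Since $R\varphi_*\OO_{X'}(-\sigma)=0$, the divisor $nG-(nc+1)\sigma$ has Euler characteristic zero. Using $\chi(\OO_{X'})=\chi(\OO_X)-g$, we conclude
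\[
\chi(X,nG)-g \ = \ \chi(X',nG) \ = \ \sum_{j=0}^{nc}\chi(C,\lfloor jL \rfloor) \ = \ \sum_{j=0}^{nc}h^0(C,\lfloor jL \rfloor)-g .
\]
So the embedding is an equality for large $n$. Thus $\operatorname{gr} R$ is finitely generated and $\Proj \operatorname{gr} R=\Cone(C,L)$. The Rees algebra of the filtration provides a family as in Lemma~\ref{lem:trans}.
\end{proof}

\begin{construction}
\label{constr:M}
Fix a Markov triple $a$, a set $I$ of indices with $a_i>1$ and, for each $i \in I$, an index $j(i) \ne i$. Define $q_i$ as in the introduction, using $j=j(i)$. By~\cite[Prop.~3.1]{HaPro}, the surface $Z=\PP(a_0^2,a_1^2,a_2^2)$ has a $\QQ$-Gorenstein deformation that is trivial at the $z(i)$ with $i \in I$ and smoothes the other singularities. A general fiber $M$ is a log terminal degeneration of the plane. Resolving the $z(i)$ with $i \in I$ simultaneously gives a deformation of a partial resolution $\tilde Z$ of $Z$ to the minimal resolution $\tilde M$ of $M$.

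Let $G_i$ be the part over $z(i)$ of the pullback of the coordinate divisor $V(T_{j(i)})$. We regard it also as a $\QQ$-divisor on $\tilde M$ and set
\[
D(d) \ := \ dH-\sum_{i \in I} G_i ,
\qquad d \in \QQ .
\]
Over each $z(i)$, this class has degree one on one end of the exceptional chain and degree zero on the other curves. With $D=D(d)$ and $K=K_{\tilde M}$, we have
\[
D^2 = d^2-\sum_{i \in I}\frac{q_i}{a_i^2},
\qquad
D^2+K\cdot D = d(d-3)-\sum_{i \in I}\Bigl(1-\frac{1}{a_i^2}\Bigr),
\qquad
-K \cdot D \ge 3d .
\]
\end{construction}

\begin{lemma}
\label{lem:integral}
In Construction~\ref{constr:M}, the following statements are equivalent.
\begin{enumerate}
\item The number $e=da_0a_1a_2$ is an integer with $e \equiv a_{j(i)}^2 \bmod a_i^2$ for $i \in I$ and $a_i \mid e$ for $i \notin I$.
\item $D=D(d)$ is the numerical class of an integral divisor.
\item We have $D^2 \in \ZZ$ and $D^2+K \cdot D \in 2\ZZ$.
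\end{enumerate}
\end{lemma}

\begin{proof}
Let $n$ be the product of the $a_i$ with $i \in I$. Choose $e_0$ such that $e_0 \equiv a_{j(i)}^2 \bmod a_i^2$ for $i \in I$ and $a_i^2 \mid e_0$ for $i \notin I$, and set $d_0 := e_0/(a_0a_1a_2)$. Then $d_0$ has exact denominator $n$, and (i) means $d \in d_0+n\ZZ$.

On $Z$, the class $H$ is that of $\OO(a_0a_1a_2)$. By the choice of $e_0$, the class $D(d_0)$ on $\tilde Z$ belongs to a line bundle, and so does $a_0a_1a_2H$. Because of $h^2(\OO_{\tilde Z})=0$, both bundles deform to $\tilde M$. Moreover, $3nH=-nK_M$ is Cartier on $M$. As $\gcd(a_0a_1a_2,3n)=n$, we see that $nH$ is integral. Thus (i) implies~(ii), which implies~(iii).

Assume (iii). It holds as well for $d_0$. Hence $d^2-d_0^2$ and $3(d-d_0)$ are integers. The first fact yields $nd \in \ZZ$, and then $3 \nmid n$ shows $l := d-d_0 \in \ZZ$. Now
\[
2ld_0+l(l-3) \ = \ d(d-3)-d_0(d_0-3) \ \in \ 2\ZZ .
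\]
So $ld_0$ is an integer, which means $n \mid l$.
\end{proof}

\begin{proposition}
\label{prop:curve}
Assume that $d \ge 3$ satisfies the conditions of Lemma~\ref{lem:integral}. Then $D(d)$ is the class of a smooth irreducible curve. Its image $C \subseteq M$ is quasismooth, and $\Cone(C,C|_C)$ is a degeneration of the plane.
\end{proposition}

\begin{proof}
We show that $D=D(d)$ is nef. Since $H^1(Z,-K_Z)=0$, the toric boundary of $Z$ deforms to an anticanonical divisor $B$ on $M$. By inversion of adjunction, $(M,B)$ is log canonical. Write $K+\Delta=-3H$ and let $\tilde B$ be the sum of $\Delta$ and the pullback of $B$. Then $\tilde B$ is an integral anticanonical divisor with coefficients at most one. As $\Delta$ is positive along all exceptional curves, $\tilde B$ is reduced and contains these curves. We have
\[
D \ \equiv \ (d-3)H+B',
\qquad
B' \ := \ \tilde B-\Delta-\sum G_i .
\]
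An exceptional curve over $z(i)$ is a monomial valuation with positive values $\mu$ on $T_{j(i)}$ and $\mu'$ on the other local coordinate. Its coefficient in $B'$ is $1-(1-\mu-\mu')-\mu=\mu'$. So $B'$ is effective with support $\tilde B$, and it has coefficient one along the non-exceptional components.

Thus $D$ can only be negative on a non-exceptional component $\Theta$ of $\tilde B$ with $\Theta^2<0$. Such a curve satisfies $K \cdot \Theta<0$ and so is a $(-1)$-curve. Then $(\tilde B-\Theta)\cdot \Theta=2$ gives $B' \cdot \Theta>-1$. As $D \cdot \Theta$ is an integer, it is non-negative.

By~\cite[Thm.~III.1(a)]{Har}, a nef divisor $D$ with $-K \cdot D \ge 2$ on a smooth rational surface with effective anticanonical class is base point free. Since $D^2>d^2-3>0$, a general member of $|D|$ is smooth and irreducible. It meets each exceptional chain once, transversally, in an end. Hence its image $C$ is quasismooth.

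Let $R := \bigoplus_{j \ge 0} H^0(M,jC)$ and let $s \in R_1$ define $C$. Kawamata-Viehweg vanishing gives $H^1(M,jC)=0$ for $j \ge 0$ and thus $R/(s)=A(C,C|_C)$. So the family $V(s-tw) \subseteq \Proj R[w] \times \CC$ has the fiber $M$ for $t \ne 0$ and the cone for $t=0$. Lemma~\ref{lem:trans} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
By Proposition~\ref{prop:tocone}, we may assume $X=\Cone(C,L)$. Proposition~\ref{prop:wahl} identifies the singularities $\frac{1}{m_i}(1,q_i)$ with points $z(i)$, $i \in I$, for a Markov triple $a$. Thus $m_i=a_i^2$, and we can choose the $j(i)$ so that the $q_i$ are those of Construction~\ref{constr:M}. With $d$ from Proposition~\ref{prop:tocone}, we have
\[
D(d)^2 \ = \ \deg \lfloor L \rfloor \ \in \ \ZZ,
\qquad
D(d)^2+K \cdot D(d) \ = \ 2g-2 .
\]
By Lemma~\ref{lem:integral}, we obtain a Markov datum $(a;e)$ with $e=da_0a_1a_2$. The graph of $X$ is $\Gamma(a;e)$ by Construction~\ref{constr:cone}.

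Conversely, take a Markov datum. Lemma~\ref{lem:integral} shows that $g$ and $b$ are integers. If $g \ge 1$, then $d \ge 3$, and Proposition~\ref{prop:curve} provides a degeneration with graph $\Gamma(a;e)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
For $I=\emptyset$, the number $d$ is an integer and the graph is that of the cone over a plane curve of degree $d$. Otherwise, Proposition~\ref{prop:wahl} and the preceding proof allow us to assume that $a_2$ is the largest entry and
\[
e \ = \ a_0^2+ua_2^2, \qquad u \in \ZZ .
\]
The mutated entry $3a_0a_1-a_2$ is positive and at most $\max(a_0,a_1)$. This gives $2a_0a_1 \le a_2<3a_0a_1$. From $d \ge 3$ we infer $u \ge 2$, and then $d>2u$. Reducing the conditions on $e$ modulo $a_0$ and $a_1$ and using the Markov equation, we find
\[
u \equiv -1,0 \text{ or } 1 \bmod a_0,
\qquad
u \equiv 0,1 \text{ or } 2 \bmod a_1 .
\]
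If $u \ge 3$, then $a_0,a_1 \le u+1<d/2+1$. As $d(d-3)<2g+1$, there are only finitely many data for each $g$. Moreover, $d>6$ forces $g \ge 9$.

Let $u=2$. Then $a_0 \in \{1,2\}$. The condition at the index $1$ says that $a_1 \mid a_2^2$, or $a_1^2 \mid 2a_2^2$, or that $a_1^2$ divides $a_0^2+a_2^2=a_1(3a_0a_2-a_1)$. In each case, $a_1=1$. We are left with $(1,1,2;9)$ and $(2,1,5;54)$, which give the rows $g=4$ and $g=7$.
\end{proof}

\section{Proof of Theorem~\ref{thm:nodes}}
\label{sec:nodes}

Fix $n_1,\ldots,n_r$ and $N$ as in Theorem~\ref{thm:nodes}. We will work with the numbers
\[
\alpha_0 := 1, \quad \alpha_i := n_1 \cdots n_{i-1} \ \ (1 \le i \le r+1),
\qquad
\beta_i := n_{i+1} \cdots n_r \ \ (0 \le i \le r), \quad \beta_{r+1} := 0 .
\]
For $1 \le i \le r$, set $k_i := \beta_{i-1}-\beta_{i+1}$ and note $k_i \ge 2$.

\begin{construction}
\label{constr:rec}
Choose forms $h_1,\ldots,h_r \in \CC[x,z]$ with $\deg h_i=\alpha_{i+1}-\alpha_{i-1}$ such that $zh_1 \cdots h_r$ is squarefree. Over $\CC[t^{\pm 1}]$, define forms $y_i$ of degree $\alpha_i$ in the variables $x,y,z$ by
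\[
y_0 := z, \qquad y_1 := y, \qquad
t^{k_i}y_{i+1} := y_i^{n_i}-h_iy_{i-1},
\qquad i=1,\ldots,r .
\]
The form $w := y_{r+1}$ is of degree $N$. Now define, for $i=r,\ldots,1$,
\[
f_{r+1} := w, \qquad tf_r := wy_r-x^2h_1 \cdots h_r, \qquad
h_if_{i-1} := f_i^{n_i}-w^{k_i}f_{i+1}.
\]
\end{construction}

\begin{lemma}
\label{lem:laurent}
Each $f_i$ is a form of degree $\alpha_i+\beta_iN$ in $\CC[t^{\pm 1}][x,y,z]$. For every $t \ne 0$, the forms $z,w,f_0$ have no common zero in $\PP_2$.
\end{lemma}

\begin{proof}
The degrees are directly checked. We show by descending induction that $f_i$ is a polynomial and that, for $i \le r$,
\[
t^{\beta_i}f_i \ \equiv \ w^{\beta_i}y_i \ \bmod h_1 \cdots h_i .
\]
This is clear for $i=r$, and for $i=r+1$ the two sides are equal. Given the statement for $i$ and $i+1$, we compute modulo $h_1 \cdots h_i$:
\[
t^{\beta_{i-1}}\bigl(f_i^{n_i}-w^{k_i}f_{i+1}\bigr)
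\ \equiv \
w^{\beta_{i-1}}\bigl(y_i^{n_i}-t^{k_i}y_{i+1}\bigr)
\ = \
w^{\beta_{i-1}}h_iy_{i-1}.
\]
Dividing by $h_i$ gives the statement for $i-1$.

Consider a point with $z=0$. If $x=0$, then all $h_i$ vanish, so $y_1,\ldots,y_{r+1}=w$ are non-zero. If $x \ne 0$ and $w=0$, then no $h_i$ vanishes, so $f_r,\ldots,f_0$ are non-zero.
\end{proof}

Set $\PP := \PP(1,N,N^2+1)$. By Lemma~\ref{lem:laurent}, the forms $z,w,f_0$ define a finite morphism $\PP_2 \times \CC^* \to \PP \times \CC^*$ of degree $N(N^2+1)$. Let $\mathcal X$ be the normalization of $\PP \times \CC$ in the function field of $\PP_2 \times \CC^*$. Then $\mathcal X \to \CC$ is flat and projective, with fiber $\PP_2$ over every $t \ne 0$.

\begin{proposition}
\label{prop:normal}
The special fiber $\mathcal X_0$ is irreducible and normal.
\end{proposition}

We first determine the normalization of $\mathcal X_0$ and then compare Hilbert polynomials. From now on we set $z=1$. Consider
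\[
A := \CC[x,y_1,\ldots,y_r]/\langle y_i^{n_i}-h_iy_{i-1}; \ i=1,\ldots,r \rangle,
\qquad
\psi := x^2\prod_{i=1}^r y_i^{n_i-1},
\]
where $y_0=1$.

\begin{lemma}
\label{lem:tower}
The ring $A$ defines a smooth irreducible curve $C \setminus \{p\}$, where $C$ is projective of genus $g=(N-1)(N-2)/2$. The pole orders of $x$, $y_i$ and $\psi$ at $p$ are $N$, $N\alpha_i-\beta_i$ and $N^2+1$. In $A$, we have $y_r\psi=x^2h_1 \cdots h_r$.
\end{lemma}

\begin{proof}
We adjoin the $y_i$ one by one to $\CC[x]$. Inductively, the curve obtained before the $i$-th step is smooth and has one point at infinity, where $x$ and $y_{i-1}$ have the pole orders $\alpha_i$ and $\alpha_{i-1}\alpha_i-1$. The zeros of $y_{i-1}$ and the finite ramification points lie over the roots of $h_1 \cdots h_{i-1}$, and these zeros are simple. So $h_iy_{i-1}$ has only simple zeros. Its pole order $\alpha_i\alpha_{i+1}-1$ is prime to $n_i$. Hence the next cover is smooth and totally ramified at infinity, and the induction goes on.

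This gives the pole orders of $x$ and the $y_i$. For that of $\psi$, use
\[
\sum_{i=1}^r(n_i-1)\alpha_i \ = \ \sum_{i=1}^r(n_i-1)\beta_i \ = \ N-1 .
\]
The form $dx/\prod y_i^{n_i-1}$ has neither zeros nor poles on $\Spec A$ and is of order $N(N-3)$ at $p$, which gives $g$. The last claim follows by multiplying the defining relations of $A$.
\end{proof}

\begin{lemma}
\label{lem:special}
The fiber $\mathcal X_0$ is reduced and irreducible. Its function field is $\CC(C)(W)$ with a variable $W$, and its normalization $X$ contains $\Spec A[W]$ as the inverse image of $\PP \setminus V(z)$. The function $w$ restricts to $\psi$. For $i \le r$, the function $f_i$ restricts to a polynomial $\bar f_i \in A[W]$ of degree $\beta_i$ with leading coefficient $y_i$.
\end{lemma}

\begin{proof}
Writing $y_{r+1}$ for $\psi+tW$, set
\[
\mathcal A := \CC[t,x,y_1,\ldots,y_r,W]/\langle y_i^{n_i}-h_iy_{i-1}-t^{k_i}y_{i+1}; \ i=1,\ldots,r \rangle .
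\]
Then $\mathcal A[t^{-1}]=\CC[t^{\pm 1}][x,y]$ and $\mathcal A/t\mathcal A=A[W]$. So $\mathcal A$ is a three-dimensional complete intersection in which $t$ is a non-zerodivisor generating a prime ideal. The $t$-adic valuation has the residue field $\CC(C)(W)$, and $w=\psi+tW$ has the residue $\psi$.

Since $k_i \ge 2$, Lemma~\ref{lem:tower} gives $y_r\psi \equiv x^2h_1 \cdots h_r \bmod t^2\mathcal A$. Thus $f_r \in \mathcal A$ and $\bar f_r=y_rW$. Assume $f_i,f_{i+1} \in \mathcal A$. We have $f_{i-1} \in \mathcal A[t^{-1}]$ by Lemma~\ref{lem:laurent}, and $h_if_{i-1} \in \mathcal A$ with $h_i \notin t\mathcal A$. Hence $f_{i-1} \in \mathcal A$. Its degree and leading coefficient are read off from
\begin{equation}
\label{eq:rel}
\bar f_i^{\,n_i} \ = \ h_i\bar f_{i-1}+\psi^{k_i}\bar f_{i+1},
\qquad \bar f_{r+1}=\psi .
\end{equation}
In particular, $\bar f_0$ is monic of degree $N$. So $A[W]$ is finite of degree $N(N^2+1)$ over the polynomial ring $\CC[\psi,\bar f_0]$. Thus the $t$-adic valuation extends that of $\PP \times \{0\}$, with residue degree equal to the degree of $\mathcal X \to \PP \times \CC$. It is therefore the only extension, and $\mathcal X_0$ is irreducible and generically reduced. As $\mathcal X$ is normal, $\mathcal X_0$ is reduced. Its normalization is the normalization of $\PP$ in $\CC(C)(W)$, and $A[W]$ is normal.
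\end{proof}

Let $F \subseteq X$ be a curve lying over $V(z) \subseteq \PP$. Set $\lambda := N+1/N$ and denote by $\rho$ the pole order along $F$, scaled such that
\[
\rho(\psi) \ = \ \lambda N,
\qquad
\rho(\bar f_0) \ = \ \lambda(N^2+1).
\]
By Lemma~\ref{lem:tower}, the restriction of $\rho$ to $\CC(C)$ is the pole order at $p$. For $0 \le i \le r$, the polynomial $U_i := \bar f_i/y_i \in \CC(C)[W]$ is monic of degree $\beta_i$. Every integer $j \ge 0$ has a unique presentation $j=j_0\beta_0+\ldots+j_r\beta_r$ with $j_0 \ge 0$ and $0 \le j_i<n_i$ for $i \ge 1$. Set
\[
B_j \ := \ U_0^{j_0} \cdots U_r^{j_r},
\qquad
s_j \ := \ j_1\alpha_1+\ldots+j_r\alpha_r .
\]
Then $B_j$ is monic of degree $j$. For fixed $j_0$, the number $s_j$ takes each of the values $0,\ldots,N-1$ exactly once.

\begin{lemma}
\label{lem:rho}
We have $\rho(U_i)=\beta_i(N^2+2)+\alpha_i/N$. For any coefficients $c_j \in \CC(C)$, we have
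\[
\rho\Bigl(\sum c_jB_j\Bigr) \ = \ \max \rho(c_jB_j),
\qquad
\rho(B_j) \ = \ j(N^2+2)+\frac{j_0+s_j}{N}.
\]
In particular, $F$ is the only curve over $V(z)$.
\end{lemma}

\begin{proof}
Set $\varepsilon_i := \rho(\bar f_i)-\lambda(\alpha_i+\beta_iN)$. Then $\varepsilon_0=\varepsilon_{r+1}=0$. Using~\eqref{eq:rel} and $\rho(h_i)=N\deg h_i$, we obtain
\[
n_i\varepsilon_i \ \le \ \max\Bigl(\varepsilon_{i-1}-\frac{\deg h_i}{N},\ \varepsilon_{i+1}\Bigr),
\qquad i=1,\ldots,r,
\]
with equality if the two entries differ. Looking at the largest $\varepsilon_i$, we see that all $\varepsilon_i$ are non-positive. Descending induction then gives $\varepsilon_i=0$ for all $i$. Together with Lemma~\ref{lem:tower}, this yields $\rho(U_i)$ and $\rho(B_j)$.

It also shows that $\bar f_i^{\,n_i}/(\psi^{k_i}\bar f_{i+1})$ restricts to $1$ on $F$. Consider a Laurent monomial in $U_1,\ldots,U_r$ with a coefficient from $\CC(C)^*$ and with $\rho=0$. A power of it restricts to $F$ like an element of $\CC(C)$. Hence the monomial is constant on $F$. As $\alpha_0=\alpha_1$, there is a $c \in \CC(C)$ with $\rho(cU_0/U_1)=0$. Let $\eta$ be the restriction of $cU_0/U_1$ to $F$. Up to a constant factor, $\eta^N$ is the restriction of $\bar f_0^{\,N}/\psi^{N^2+1}$, the coordinate of $V(z)$. So $\eta$ is not constant.

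Now look at the terms $c_jB_j$ with maximal $\rho$. They share the class of $j_0+s_j$ modulo $N$ and thus have pairwise distinct $j_0$. Divided by one of them, they restrict to non-zero multiples of pairwise distinct powers of $\eta$. So they do not cancel.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:normal}]
Let $m=k(N^2+1)$ with $k$ a positive multiple of~$N$. Then $\OO_\PP(m)$ is invertible, and we write $\OO(m)$ for its pullbacks. By flatness, $\chi(\mathcal X_0,\OO(m))=\binom{m+2}{2}$. It suffices to show $h^0(X,\OO(m)) \le \binom{m+2}{2}$, because then the quotient $\OO_X/\OO_{\mathcal X_0}$ has Hilbert polynomial zero.

The sections of $\OO(m)$ on $X$ are the $P \in A[W]$ with
\[
\rho(P) \ \le \ \lambda m \ = \ kN(N^2+2)+k/N .
\]
If $P$ is of degree $j$, then, by Lemma~\ref{lem:rho}, its leading coefficient lies in $H^0(C,l_jp)$, where
\[
l_j \ := \ (kN-j)(N^2+2)+\Bigl\lfloor \frac{k-j_0-s_j}{N} \Bigr\rfloor .
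\]
For $j>kN$, we have $l_j<0$, and $l_{kN}=0$. For $j<kN$, we have $l_j \ge N^2+1>2g-2$. Moreover, $\sum_{s=0}^{N-1}\lfloor (l-s)/N \rfloor=l-N+1$ holds for any integer $l$. With $1-g=-N(N-3)/2$, Riemann-Roch gives
\begin{align*}
h^0(X,\OO(m))
& \ \le \ 1+\sum_{j=0}^{kN-1}(l_j+1-g) \\
& \ = \ 1+(N^2+2)\frac{kN(kN+1)}{2}+\frac{k(k+1)}{2}-k(N-1)-\frac{kN^2(N-3)}{2} \\
& \ = \ 1+\frac{3}{2}k(N^2+1)+\frac{1}{2}k^2(N^2+1)^2 .
\end{align*}
The last expression equals $\binom{m+2}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodes}]
By Proposition~\ref{prop:normal}, the surface $X=\mathcal X_0$ is a normal degeneration of the plane. It is birational to $C \times \PP_1$ with $g \ge 1$ and has $h^1(\OO_X)=0$. So it has an irrational singularity, and Proposition~\ref{prop:basic} applies. We have
\[
X \setminus F \ = \ (C \setminus \{p\}) \times \CC .
\]
Thus $\sigma$ is the divisor $W=\infty$. By Remark~\ref{rem:fibers}, only the fiber of $\varphi$ over $p$ is reducible, and its $(-1)$-curve is $F$.

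We read off this fiber from the valuation $-\rho$. Set $U_{r+1}:=1$. By~\eqref{eq:rel} and Lemma~\ref{lem:rho}, we have
\[
U_{i-1} \ \in \ U_i^{n_i}+\CC(C)^* \cdot U_{i+1},
\qquad
n_i\rho(U_i)-\rho(U_{i-1}) \ = \ \frac{\alpha_{i+1}-\alpha_{i-1}}{N} \ > \ 0,
\]
and $U_r,\ldots,U_0$ is a sequence of key polynomials defining $-\rho$ in the sense of MacLane~\cite{McL}. We use the standard translation of such sequences into blowings up~\cite{Sp,FaJo}. The value $\rho(U_r)$ has denominator $n_r$. It gives a first run of satellite blowings up, ending with a curve $E_r$ of multiplicity $n_r=\beta_{r-1}$. Given $E_i$, of multiplicity $\beta_{i-1}$, the strict transform of $V(U_{i-1})$ meets it transversally at a free point. The next curve $E_{i-1}$ is the monomial valuation at that point whose weights on $V(U_{i-1})$ and $E_i$ have the ratio
\[
\beta_{i-1}\frac{\alpha_{i+1}-\alpha_{i-1}}{N}
\ = \
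\begin{cases}
n_i-1/n_{i-1}, & i \ge 2, \\
n_1-1, & i=1 .
\end{cases}
\]
For $i \ge 2$, we thus obtain $n_i$ free blowings up, followed by a run of satellite ones ending with $E_{i-1}$, of multiplicity $\beta_{i-2}$. For $i=1$, we obtain $n_1-1 \ge 2$ free blowings up, ending with $E_0=F$. By Remark~\ref{rem:fibers}, the point $v$ is the only singularity of $X$, and the nodes are exactly $E_r,\ldots,E_1$.
\end{proof}

\section{Examples and observations}

\begin{remark}
Let $\CC^*$ act non-trivially on a normal degeneration of the plane with an irrational singularity. The action lifts to $Y$ and is trivial on $C$, because $g \ge 1$. So $\sigma$ is a curve of fixed points and $v$ is weighted homogeneous, hence has a star-shaped graph~\cite{Pi}. Thus Theorem~\ref{thm:star} lists precisely the graphs of the irrational singularities of $\CC^*$-surfaces degenerating from the plane. None of the surfaces of Theorem~\ref{thm:nodes} admits a non-trivial torus action.
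\end{remark}

\begin{example}
The Markov datum $(1,1,2;9)$ is realized by $V(f) \subseteq \PP(1,1,4,9)$, where $f$ is a general form of degree nine in the first three variables. This surface has an irrational singularity of genus four and one Wahl singularity $\frac{1}{4}(1,1)$.
\end{example}

\begin{example}
Take $r=1$, $n_1=3$ and $h_1=x^2-z^2$. Then Construction~\ref{constr:rec} reads
\[
w=\frac{y^3-zh_1}{t^3},
\qquad
f_1=\frac{wy-x^2h_1}{t},
\qquad
f_0=\frac{f_1^3-w^4}{h_1},
\]
and $X$ is a $30$-fold cover of $\PP(1,3,10)$. From $\rho(U_1)=11+1/3$, we find that $\sigma$ is an elliptic curve of self intersection $-12$. A chain of three $(-2)$-curves is attached to it, and the last one meets in addition a $(-3)$-curve and a $(-2)$-curve. So already in genus one there is a singularity that is not weighted homogeneous, whereas the only star-shaped graph of genus one is that of the elliptic cone.
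\end{example}

\begin{remark}
The resolution graph determines the multiplicities of its nodes, and hence the sequence $(n_1,\ldots,n_r)$. For $N=3^l$, Theorem~\ref{thm:nodes} therefore yields $2^{l-1}$ distinct graphs of the same genus. In all our examples, the nodes lie in a single fiber. We do not know whether this holds for every normal degeneration of the plane.
\end{remark}

\end{document}
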